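\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
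\renewcommand{\leq}{\leqslant}

\begin{document}
\title[When is a ring of integers free over its associated order?]{When is the ring of integers of a Galois extension of $\Q_p$ free over its associated order?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. By the local form of Leopoldt's theorem, the ring of integers of an abelian extension of $\Q_p$ is free over its associated order. We determine \textit{all} finite Galois extensions of $\Q_p$, and of its unramified extensions, that have this property. We also show that over $\Q_p$ freeness is equivalent to projectivity.
\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$, and let $L/K$ be a finite Galois extension of $p$-adic fields, with group $G$ and lower ramification groups $G_i$. We put $r=[G_0:G_1]$ and $|G_1|=p^n$, so that the ramification index is $rp^n$. When $n\geq1$, we write $t$ for the smallest positive ramification jump. The extension is \textit{weakly ramified} if $G_2=1$; this includes the tame case.

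The ring of integers $\OO_L$ is free over $\OO_K[G]$ only when $L/K$ is tame. In the presence of wild ramification one therefore enlarges the group ring.

\begin{definition}
The \textbf{associated order} of $L/K$ is $\fA_{L/K}=\{\lambda\in K[G]:\lambda\OO_L\subseteq\OO_L\}$.
\end{definition}

The \textit{local Leopoldt problem} asks for which extensions $\OO_L$ is free over $\fA_{L/K}$; see \cite{Thomas} for a survey. It originates in the following result.

\begin{theorem}[{\cite{Leopoldt}, \cite{Lettl}}]
If $L/\Q_p$ is abelian, then $\OO_L$ is free over $\fA_{L/\Q_p}$.
\end{theorem}

Bergé \cite{Berge72} and Jaulent \cite{Jaulent} obtained the same conclusion for the non-abelian subgroups of the affine group of $\F_p$. Bergé also discovered that it fails in general. Over an absolutely unramified base field she settled the problem, together with its variant for projectivity, for cyclic inertia groups \cite{Berge78} and for dihedral groups \cite{Berge79}. Abelian extensions of other base fields were analysed by Burns \cite{Burns91,Burns00} and Byott \cite{Byott}, and Ferri \cite{Ferri} dealt with extensions of $\Q$ with group $A_4$, $S_4$ or $A_5$. For arbitrary groups there is a sufficient condition due to Johnston.

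\begin{theorem}[{\cite[Theorem 1.2]{Johnston}}]\label{thm:Johnston}
If $L/K$ is weakly ramified, then $\OO_L$ is free over $\fA_{L/K}$.
\end{theorem}

To our knowledge, no criterion covering all Galois extensions of $\Q_p$, or even all $p$-extensions, has been given. In this paper we prove one.

\begin{theorem}\label{thm:Qp}
Let $p$ be odd and let $L/\Q_p$ be a finite Galois extension. Then $\OO_L$ is free over $\fA_{L/\Q_p}$ if and only if it is projective over $\fA_{L/\Q_p}$, if and only if one of the following holds:
\begin{enumerate}
\item the extension is weakly ramified;
\item the ramification index divides $p(p-1)$;
\item $G_1$ is cyclic and non-trivial, and $t\geq\frac{rp}{p-1}-1$.
\end{enumerate}
\end{theorem}

The inequality in (3) is the classical condition of almost-maximal ramification. Over an unramified extension of $\Q_p$ one more family appears.

\begin{theorem}\label{thm:unramified}
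Let $p$ be odd, let $K/\Q_p$ be finite and unramified with residue field of order $Q$, and let $L/K$ be a finite Galois extension. Then $\OO_L$ is projective over $\fA_{L/K}$ if and only if one of the conditions \textup{(1), (2), (3)} above holds, or
\begin{enumerate}
\setcounter{enumi}{3}
\item $G_0$ is cyclic, $Q\equiv1\pmod r$ and $r(p^{n-1}-1)<p^n(p-1)$.
\end{enumerate}
In these cases $\OO_L$ is free, except possibly when $p\mid t$ and $r>p-1$. In that situation freeness is decided by the explicit condition on $p$, $r$ and $Q$ given in Proposition \ref{prop:maximal}.
\end{theorem}

Most of the work goes into the following statement, in which $G_1$ may be any $p$-group. We prove it in Section \ref{sec:rbig} for $r>1$ and in Section \ref{sec:rone} for $r=1$.

\begin{theorem}\label{thm:noncyclic}
Let $L/K$ be as in Theorem \ref{thm:unramified}. If $\OO_L$ is projective over $\fA_{L/K}$ and $G_1$ is not cyclic, then $L/K$ is weakly ramified.
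\end{theorem}

Projectivity passes from $\OO_L$ to its traces in Galois subextensions, so we are led to study arbitrary ideals in extensions with a small group. We use two constraints on a projective ideal. The first is that endomorphisms of its traces lift. The second is that the integrality of suitable elements of $K[G]$ can be tested on a single element of the ideal. The latter adapts the valuation argument of Bertrandias and Ferton \cite{BF} in degree $p$ (see \cite[\S\S6--7]{DFL} for a detailed treatment) and the use of the trace in \cite{Byott}.

Section \ref{sec:cyclic} treats cyclic $G_1$ and completes the proofs of Theorems \ref{thm:Qp} and \ref{thm:unramified}. There we also deduce a consequence for number fields.

\begin{corollary}\label{cor:global}
Let $E/\Q$ be a finite Galois extension. If $\OO_E$ is locally free, or just locally projective, over its associated order at an odd prime $p$, then the completions of $E$ above $p$ satisfy one of the conditions of Theorem \ref{thm:Qp}.
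\end{corollary}

The converse of the corollary is false, by examples in \cite{Berge79,Ferri}. We do not consider $p=2$, where the answer has a different shape: Martinet's theorem on quaternion extensions \cite{Martinet} shows that Theorem \ref{thm:noncyclic} fails there.

\section{Preliminaries}
Throughout, $K/\Q_p$ is unramified, $R=\OO_K$, and $k$ is the residue field of $K$. The valuation $v$ is normalised by $v(p)=1$. A $p$-adic field $E$ has absolute ramification index $e_E$, valuation $v_E=e_Ev$ and maximal ideal $\fP_E$. For a real number $h$ we set
\[
I_E(h)=\{x\in E:v(x)\geq h\},
\]
and $\{h\}$ denotes the fractional part of $h$. For a finite group $H$ we put $T_H=\sum_{\sigma\in H}\sigma$ and $\ee_H=T_H/|H|$.

\subsection{Preliminaries on ramification}
Our general references are \cite[Chapters III--V]{Serre} and \cite[Chapter III]{FV}. For a totally ramified extension $E/E'$ with different $\mathfrak{D}_{E/E'}$, let
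\[
\delta(E/E')=v(\mathfrak{D}_{E/E'})-\frac1{e_{E'}}+\frac1{e_E}.
\]
This number is additive in towers, and
\begin{equation}\label{eq:trace}
\Tr_{E/E'}I_E(h)=I_{E'}(h+\delta(E/E')).
\end{equation}
We call $x\in E^\times$, and its valuation, \textit{critical} for $E/E'$ if $v(x)+\delta(E/E')\in v(E'^\times)$. By \eqref{eq:trace} we have $v(\Tr_{E/E'}x)\geq v(x)+\delta(E/E')$, with equality exactly when $x$ is critical. It also follows that the valuations of the non-zero elements of trace zero are exactly the non-critical ones.

Suppose now that $E/E'$ is also Galois, with group $H$. The \textit{jump} of $1\neq\sigma\in H$ is $t(\sigma)=v_E(\sigma\pi/\pi-1)$, where $\pi$ is a uniformiser of $E$. We will use the following standard facts.
\begin{enumerate}
\item[(R1)] If $H$ is a $p$-group, then $\delta(E/E')=e_E^{-1}\sum_{\sigma\neq1}t(\sigma)$ and all jumps are congruent modulo $p$. Moreover $v_E((\sigma-1)x)\geq v_E(x)+t(\sigma)$, with equality exactly when $p\nmid v_E(x)$.
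\item[(R2)] If $|H|=p$, then $\delta(E/E')\leq1$. Equality holds if and only if $p$ divides the jump, and then $\zeta_p\in E'$ and $E$ is generated by a $p$-th root of a uniformiser of $E'$. If $\zeta_p\in E'$, the $p$-th root of a unit $u$ never gives equality, and when $v_{E'}(u-1)=1$ it gives the jump $\frac{pe_{E'}}{p-1}-1$. In particular, by Kummer theory, a non-cyclic $p$-group with a single jump has jump prime to $p$.
\item[(R3)] For $i\geq1$ the quotient $H_i/H_{i+1}$ embeds in the residue field, and $H/H_1$ acts on it through the $i$-th power of the faithful character $\sigma\mapsto\sigma\pi/\pi \bmod \fP_E$.
\item[(R4)] If $H$ is a cyclic $p$-group whose first jump $t$ is at least $e_{E'}/(p-1)$, then its upper jumps are $t,\ t+e_{E'},\ t+2e_{E'},\ldots$ (see \cite{Wyman}).
\end{enumerate}

Let $Z=\langle\sigma\rangle$ have order $p$. The ring $\Z_p[Z]$ is the fibre product of $\Z_p$ and $\Z_p[\zeta_p]$ over $\F_p$, so it contains $X=(0,\varpi)$, where $\varpi^{p-1}=-p$. This element is a unit multiple of $\sigma-1$, and
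\begin{equation}\label{eq:X}
T_Z=X^{p-1}+p.
\end{equation}
The next lemma is a variant of the computations in \cite{BF} and \cite[\S6.1]{DFL}.

\begin{lemma}\label{lem:degp}
Let $E/E'$ be totally ramified with group $Z$ and jump $t$ prime to $p$.
\begin{enumerate}
\item An element $x$ is critical if and only if $v_E(x)\equiv t\pmod p$. If $v_E(x)\equiv lt\pmod p$ with $1\leq l\leq p-j$, then $v_E(X^jx)=v_E(x)+jt$.
\item Every $x\in E$ can be written as $a+w$ with $a\in E'$ and $v_E(w)=v_E(Xx)-t$.
\item For $h\in\Z$ we have $X\fP_E^h=\fP_E^{h+t}\cap\ker T_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (R1). For (2), let $a$ be an element of $E'$ closest to $x$; then either $x=a$ or $p\nmid v_E(x-a)$. In (3) the left side is contained in the right side, and both have the same set of valuations.
\end{proof}

\begin{lemma}[see \cite{Johnston}]\label{lem:weakfree}
Let $E/E'$ be a totally and weakly ramified $p$-extension with group $H$. Then every uniformiser $\pi$ of $E$ is a free generator of $\fP_E$ over $\OO_{E'}[H]$.
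\end{lemma}
\begin{proof}
The element $\pi$ is critical and $v_E(T_H\pi)=|H|$. Hence the map $(\OO_{E'}/\fP_{E'})[H]\to\fP_E/\fP_{E'}\fP_E$ sending $1$ to $\pi$ is injective on the socle. It is therefore injective, and bijective by dimension.
\end{proof}

\subsection{Preliminaries on lattices}
For an $R[G]$-lattice $N$ with $KN\cong K[G]$, let $\fA(N)$ be the order of those $\lambda\in K[G]$ that preserve $N$. We call $N$ \textit{projective} (resp.\ \textit{free}) if it is so over $\fA(N)$. By the dual basis lemma, a lattice that is projective over a smaller order is projective.

\begin{lemma}\label{lem:lift}
Let $N$ be projective and let $\ee$ be a central idempotent of $K[G]$. Then $\ee N$ is projective over $\ee\fA(N)$, and every $G$-endomorphism of $\ee N$ is the restriction of a $K[G]$-endomorphism of $KN$ that preserves $N$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, use projectivity to lift the composite $N\to\ee N\to\ee N$ along the surjection $N\to\ee N$.
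\end{proof}

The behaviour of associated orders under induction was worked out by Bergé \cite{Berge79}. We need the following part of it.

\begin{lemma}\label{lem:ind}
Let $D$ be a subgroup of $G$, and let $N$ be an $R[D]$-lattice with $KN\cong K[D]$.
\begin{enumerate}
\item If $\Ind_D^GN$ is projective, then so is $N$.
\item Suppose that $D$ is normal, and put $\fA^*=\bigcap_{g\in G}g\fA(N)g^{-1}$. Then $\Ind_D^GN$ is projective if and only if $N$ is projective over $\fA^*$. It is free if and only if $\Ind_D^GN\cong\Ind_D^G\fA^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pr\colon K[G]\to K[D]$ be the projection and let $\mathfrak{B}=\fA(\Ind_D^GN)$. Then $\lambda\in\mathfrak{B}$ if and only if $\pr(a\lambda b)\in\fA(N)$ for all $a,b\in G$. Let $(f_i,m_i)$ be a dual basis of $\Ind_D^GN$ over $\mathfrak{B}$, and write $m_i=\sum_{b\in G/D}b\otimes n_{i,b}$. For $x\in N$ we get $x=\sum_{i,b}\pr(f_i(x)b)\,n_{i,b}$, which gives (1).

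If $D$ is normal, then $\mathfrak{B}=\bigoplus_{b\in G/D}b\fA^*$. Hence the coefficients in this formula lie in $\fA^*$, and $\Ind_D^GN=\mathfrak{B}\otimes_{\fA^*}N$. This gives (2).
\end{proof}

\section{General results}\label{sec:general}
\subsection{Reduction to the totally ramified case}\label{sub:reduction}
Let $K'=L^{G_0}$. There is an isomorphism of $\OO_{K'}[G]$-lattices
\begin{equation}\label{eq:basechange}
\OO_{K'}\otimes_R\OO_L\cong\Ind_{G_0}^G\OO_L.
\end{equation}
Extension of scalars to $\OO_{K'}$ commutes with the formation of associated orders. It preserves and reflects projectivity, and also freeness by the Noether--Deuring theorem \cite[(30.25)]{CR}. By Lemma \ref{lem:ind}(1), it is thus enough to prove Theorem \ref{thm:noncyclic} for $L/K'$.

\textit{From here to the end of Section \ref{sec:rone} we assume that $L/K$ is totally ramified.} We write $G=P\rtimes C$, where $P=G_1$ has order $q=p^n$ and $C$ is cyclic of order $r$. We put $F=L^P$ and $e=rq$. For $H\subseteq P$ we write $\delta(H)=\delta(L/L^H)$, and we say \textit{$H$-critical} for critical with respect to $L/L^H$.

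If $I_L(h)$ is projective and $H\subseteq P$ is normal in $G$, then $T_HI_L(h)=I_{L^H}(h+\delta(H))$ is a projective ideal of $L^H$, by Lemma \ref{lem:lift}. We will use this without further comment.

\subsection{Weights and positions}
The field $K$ contains the $r$-th roots of unity, and $L$ has a uniformiser on which $C$ acts by a faithful character $\chi$. For $\theta\in\Z/r\Z$, an element of an $R[C]$-module has \textit{weight} $\theta$ if $C$ acts on it by $\chi^\theta$. We denote the corresponding idempotent of $R[C]$ by $\ee_\theta$, and the corresponding component of a module by a subscript $\theta$. On $K[P]$ the group $C$ acts by conjugation.

Fix $I=I_L(h)$, and call $v(x)-h$ the \textit{position} of $x$. The positions of the non-zero elements of $L_\theta$ form a coset of $\frac1q\Z$. Exactly one of those in $[0,1)$ is $P$-critical, and we denote it by $y_\theta$. The following properties are immediate from the definitions.
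\begin{itemize}
\item The $H$-critical positions in $L_\theta$ are the elements of $y_\theta+\frac{|H|}q\Z$.
\item The $y_\theta$ are the $r$ numbers $y\in[0,1)$ with $h+y+\delta(P)\in\frac1r\Z$. In particular they are spaced by $1/r$, and the ideal $I_{L^H}(h+\delta(H))$ gives the same numbers when $H$ is normal.
\item If $\alpha\in I_\theta$ has position $y_\theta$, then $T_P\alpha$ generates the $R$-module $T_PI_\theta$.
\end{itemize}

\subsection{A necessary condition for projectivity}
Decompose $\ee_\theta$ into primitive orthogonal idempotents of $\fA(I)$. Each of them has the form $\eps\ee_\theta$ for an idempotent $\eps\in K[P]^C$. Exactly one of these $\eps$ has augmentation $1$, and we call it $\eps_\theta$.

\begin{proposition}\label{prop:test}
Suppose that $I$ is projective. Let $\alpha\in I_\theta$ be such that $T_P\alpha$ generates $T_PI_\theta$, and let $\lambda\in K[P]\eps_\theta$. If $\lambda\alpha\in I$, then $\lambda I_\theta\subseteq I$.
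\end{proposition}
\begin{proof}
Let $U=\fA(I)\eps_\theta\ee_\theta$, and define $\iota\colon U\to I$ by $\iota(\mu)=\mu\alpha$. The central element $T_P\ee_\theta$ gives a surjection $\tau\colon I\to T_PI_\theta$, and $\tau\iota$ is surjective too. As $I$ is projective, there is $\rho\colon I\to U$ with $\tau\iota\rho=\tau$. The image of $1-\rho\iota$ lies in $\ker(\tau\iota)$, so $1-\rho\iota$ is not a unit of the local ring $\operatorname{End}(U)$. Hence $\rho\iota$ is an automorphism of $U$.

Extend these maps $K$-linearly. We have $\lambda\ee_\theta\in KU$ and $\rho\iota(\lambda\ee_\theta)=\rho(\lambda\alpha)\in U$. Therefore $\lambda\ee_\theta\in U\subseteq\fA(I)$.
\end{proof}

To apply the proposition we need information on $\eps_\theta$. Suppose that $P$ is elementary abelian. Since $K$ is unramified over $\Q_p$, the primitive idempotents of $K[P]$ are $\ee_P$ and the $\ee_H-\ee_P$ with $[P:H]=p$. Thus
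\[
\eps_\theta=\ee_P+\sum_{H\in S_\theta}(\ee_H-\ee_P)
\]
for a set $S_\theta$ of subgroups of index $p$.

\begin{lemma}\label{lem:idem}
Suppose that $P$ is elementary abelian of order $p^n\geq p^2$ and that $I$ is projective.
\begin{enumerate}
\item If $S_\theta$ is empty, then $y_\theta+\delta(P)\geq n$.
\item If $H\in S_\theta$ is normal in $G$, then $y_\theta+\delta(L^H/F)<1$.
\item If $\delta(P)\leq1$, and $\delta(Z)\leq1-\frac1p$ for every subgroup $Z$ of order $p$, then $\eps_\theta=1$. This applies in particular when $L/K$ is weakly ramified.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In this case $\ee_P$ preserves $I_\theta$. Apply it to an element of position $y_\theta$.

(2) Let $a$ generate $T_PI_\theta$. If the inequality fails, then \eqref{eq:trace} gives $a/p=T_H\alpha$ for some $\alpha\in I_\theta$. Then $T_P\alpha=a$ and $(\ee_H-\ee_P)\alpha=0$. By Proposition \ref{prop:test}, every scalar multiple of $\ee_H-\ee_P$ maps $I_\theta$ into $I$. This is absurd, since $(\ee_H-\ee_P)\ee_\theta\neq0$.

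(3) Every $R$-endomorphism of $I$ is a sum of maps $z\mapsto x\Tr_{L/K}(x'z)$ with $x\in I$ and $x'\in I^{-1}\mathfrak{D}_{L/K}^{-1}$. So the coefficients of an element of $\fA(I)$ lie in $\mathfrak{D}_{L/K}^{-1}$. As $v(\mathfrak{D}_{L/K})=\delta(P)+1-1/e<2$, we get $p\eps_\theta\in R[P]$.

View the subgroups of index $p$ as the points of a projective space, whose lines correspond to the quotients of $P$ of order $p^2$. The image of $p\eps_\theta$ in the group algebra of such a quotient is integral only if $S_\theta$ meets the line in $1$ or $p+1$ points. Hence $S_\theta$ is a subspace that meets every line, so it is the whole space or a hyperplane. In the second case $\eps_\theta=\ee_Z$ with $|Z|=p$. But $I_\theta$ has a $Z$-critical element $x$ of position less than $p/q\leq1/p$, and $v(\ee_Zx)=v(x)+\delta(Z)-1<h$. So the second case does not occur.
\end{proof}

\section{The case when the inertia group is not a $p$-group}\label{sec:rbig}
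For $r>1$ we can prove Theorem \ref{thm:noncyclic} for every ideal.

\begin{theorem}\label{thm:rbig}
Suppose that $r>1$ and that $P$ is not cyclic. If some ideal $I=I_L(h)$ is projective, then $L/K$ is weakly ramified.
\end{theorem}

We keep these hypotheses, including the projectivity of $I$, in the first two subsections, which deal with the smallest groups $P$.

\subsection{Sums of two lines}
\begin{proposition}\label{prop:lines}
Theorem \ref{thm:rbig} holds if $P$ is the direct product of two $C$-stable subgroups of order $p$.
\end{proposition}
\begin{proof}
By Maschke's theorem we can write $P=H_1\times H_2$, with both factors $C$-stable and $H_1$ inside the last non-trivial ramification group. Let $t_i$ be the jump of $L^{H_i}/F$ and put $m_i=(p-1)t_i/r$. By (R2) and (R3) the $m_i$ are integers with $1\leq m_1\leq m_2\leq p$ and $m_1<p$. All elements outside $H_1$ have jump $t_1$. So, for every subgroup $H\neq H_1$ of order $p$,
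\[
\delta(L^{H_i}/F)=\frac{m_i}p,\qquad \delta(H)=\frac{m_1}{p^2},\qquad \delta(P)=\frac{m_2}p+\frac{m_1}{p^2},\qquad \delta(H_1)=\delta(P)-\frac{m_1}p.
\]

If $m_2<p$, parts (3) and (2) of Lemma \ref{lem:idem} give $y_\theta+m_2/p<1$ for all $\theta$. Hence $m_2/p<1/r$, that is, $t_2<p/(p-1)$. So $t_1=t_2=1$, as required.

Suppose that $m_2=p$. Then $H_2\notin S_\theta$ for all $\theta$, by Lemma \ref{lem:idem}(2). We claim that $S_\theta\subseteq\{H_1\}$. Otherwise $s=|S_\theta\setminus\{H_1\}|$ lies between $1$ and $p-1$. Choose $x\in I_\theta$ with position in $(y_\theta+\frac1p\Z)\cap[0,\frac2p)$ and different from $y_\theta$. Then $x$ is critical for every subgroup of order $p$, but not for $P$. Thus $T_{H_2}x$ has valuation $v(x)+m_1/p^2$, while $T_{H_1}x$ and $T_Px/p$ have larger valuation.

Let $\sigma$ generate $H_2$. Any $H\neq H_1$ of order $p$ is generated by some $\sigma\tau$ with $\tau\in H_1$, and $T_H\equiv((\sigma-1)+\sigma(\tau-1))^{p-1}\pmod p$. As $H_1$ has the larger jump, $T_Hx-T_{H_2}x$ also has valuation greater than $v(x)+m_1/p^2$. So the leading term of $p\eps_\theta x$ is $sT_{H_2}x$, and $\eps_\theta x$ has position less than $3/p-1\leq0$. This contradiction proves the claim.

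If $S_\theta$ is empty, then $y_\theta\geq1-m_1/p^2$ by Lemma \ref{lem:idem}(1). If $S_\theta=\{H_1\}$, we apply $\ee_{H_1}$ to an element of position $\{py_\theta\}/p$ and get $\{py_\theta\}\geq m_1(1-1/p)$. When $m_1\geq2$, both inequalities fail as soon as $y_\theta<1/2$. When $m_1=1$, both fail as soon as $\{py_\theta\}<1/2$. Since $r\geq2$ is prime to $p$, such a $\theta$ exists in each case. So $m_2=p$ is impossible.
\end{proof}

\subsection{Irreducible wild inertia}
\begin{proposition}\label{prop:irreducible}
Theorem \ref{thm:rbig} holds if $P$ is an irreducible $\F_p[C]$-module.
\end{proposition}
\begin{proof}
The group $P$ has a single jump $t$. Put $u=t/r$. By (R2) we have $p\nmid t$ and $u<p/(p-1)$. By (R3) the denominator of $u$ divides $q-1$ but not $p-1$. In particular $r\geq3$, and $r\geq4$ if $p=3$. We have $\delta(H)=u(|H|-1)/q$ for every $H\subseteq P$. We assume $t\geq2$ and derive a contradiction.

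Let $1\leq j\leq p-1$ be such that
\begin{equation}\label{eq:cj}
c:=u\Bigl(\frac jp-\frac1q\Bigr)\leq1-\frac jp.
\end{equation}
We claim that no $y_\theta$ lies in the interval
\[
J=\bigl[\,1-c,\ \min(1,n-\delta(P))\,\bigr).
\]
Suppose that $y_\theta\in J$. By Lemma \ref{lem:idem}(1) there is some $H\in S_\theta$. Let $\lambda=p^{-1}X^{j-1}T_H\in K[P]\eps_\theta$, where $X$ is attached to $P/H$. Choose elements $x\in I_\theta$ at the $p$ positions in $(y_\theta+\frac1p\Z)\cap[0,1)$. They are $H$-critical, and the integers $v_{L^H}(T_Hx)$ cover all classes modulo $p$. By Lemma \ref{lem:degp}(1), the equality $v(\lambda x)=v(x)+c-1$ holds for at least $p-j+1$ of them, including the element $\alpha$ of position $y_\theta$. So $\lambda\alpha\in I$. On the other hand, one of these $p-j+1$ elements has position less than $j/p$, and for it $\lambda x\notin I$ by \eqref{eq:cj}. This contradicts Proposition \ref{prop:test} and proves the claim.

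Consequently $J$ has length less than $1/r$. This length is $c$, unless $n=2$ and $\delta(P)>1$, in which case it is $1-u(1-j/p)$. We now choose $j$.

\textit{Suppose $p\geq5$ and $t=2$.} Take $j=(p+1)/2$. As $u\leq2/3$, the inequality \eqref{eq:cj} holds and $\delta(P)<1$. But $rc=1+1/p-2/q>1$.

\textit{Suppose $p\geq5$ and $t\geq3$.} Take $j=(p-1)/2$. Then $c<1/2$, so \eqref{eq:cj} holds, and $rc\geq3(\frac25-\frac1{25})>1$. If $\delta(P)>1$, then $1/r\leq u-1<1/4$, whereas $1-u(1-j/p)>1-\frac{p+1}{2(p-1)}\geq1/4$.

\textit{Suppose $p=3$.} If $u\leq1/2$, take $j=2$; then \eqref{eq:cj} holds and $rc\geq10/9$. If $u>1/2$, then $t\geq4$, and we take $j=1$, for which \eqref{eq:cj} always holds. For $q\geq27$ we get $rc\geq32/27$. For $q=9$ we have $u\in\{\frac58,\frac78,\frac54,\frac{11}8\}$, and the first two values give $rc\geq10/9$. For the last two, $J$ has length $\frac16$ and $\frac1{12}$ respectively. So the only cases left are $q=9$ with $(t,r)=(5,4)$ or $(11,8)$.

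In both cases some $y=y_\theta$ lies in $[\frac13,\frac13+\frac u9)$. For $(11,8)$ this is because $\frac u9>\frac18$. For $(5,4)$ we have $J=[\frac{26}{36},\frac{32}{36})$, so some $y_\theta$ lies in $[\frac{23}{36},\frac{26}{36})$, and the preceding one lies in $[\frac{14}{36},\frac{17}{36})$.

As $y+\delta(P)<2$, there is some $H\in S_\theta$. If $\alpha\in I_\theta$ has position $y$, then $XT_H\alpha$ has position $y+\frac{5u}9\geq1$. Hence $XT_HI_\theta\subseteq3I$ by Proposition \ref{prop:test}. Let $x\in I_\theta$ have position $y-\frac13$. By \eqref{eq:X},
\[
3T_Hx=T_Px-X(XT_Hx).
\]
Since $T_Px\in RT_P\alpha$, both terms on the right have position at least $1+\frac u3$. The left side has position $1+(y-\frac13)+\frac{2u}9<1+\frac u3$. This contradiction finishes the proof.
\end{proof}

\subsection{Ideals in weakly ramified extensions}
\begin{lemma}\label{lem:weakideals}
Suppose that $L/K$ is weakly ramified, $r>1$ and $q\geq p^2$. Write $\fP=\fP_L$.
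\begin{enumerate}
\item If $\fP^a$ is projective, then $a\equiv0$ or $1\pmod q$.
\item Let $a\in\{0,1\}$. If every $G$-endomorphism of $\fP^a$ preserves $\fP^c$, then $c-a\equiv-1$, $0$ or $1\pmod e$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof valuations are measured by $v_L$. By (R3) we have $q\equiv1\pmod r$. Choose uniformisers $\pi$ of $L$ and $\pi_F$ of $F$ that are eigenvectors for $C$. Then $\alpha_i=\pi_F^i\pi$ has valuation $iq+1$ and weight $i+1$. By Lemma \ref{lem:weakfree}, the elements $\alpha_0,\ldots,\alpha_{r-1}$ form an $R[P]$-basis of $\fP$, and there is $\lambda\in R[P]$ with $v_L(\lambda\pi)=q-1$.

Take $1\neq\sigma\in P$, and let $\Psi$ be the component of weight $1$ of $\sigma-1$. All components of $\sigma-1$ have augmentation zero, and those of weight other than $1$ raise valuations by at least $2$. So $\Psi$ raises every valuation prime to $p$ by exactly $1$. As $P$ is abelian, we obtain
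\begin{equation}\label{eq:vals}
v_L(\Psi\alpha_i)=iq+2,\qquad v_L(\lambda\alpha_i)=(i+1)q-1,\qquad v_L(\lambda\Psi\alpha_i)=(i+1)q.
\end{equation}

(1) Multiplication by $\pi_F$ twists an ideal by a character of $C$, so projectivity depends only on $a$ modulo $q$. Suppose that $2-q\leq a\leq-1$. The elements $\alpha_{r-1}$ and $\Psi\alpha_{r-2}$ of $\fP^a$ have weight $0$, and the first has position $y_0$. By \eqref{eq:vals}, the element $\lambda/p$ maps the first into $\fP^a$, but not the second. By Lemma \ref{lem:idem}(3) and Proposition \ref{prop:test}, the ideal $\fP^a$ is not projective.

(2) For $0\leq i\leq r-2$, let $\phi_i$ be the $K[P]$-linear map that sends $\alpha_{i+1}$ to $\Psi\alpha_i$ and the other basis elements to $0$. It respects weights, so it is $G$-linear. It preserves $\fP$ and kills $F$, so it also preserves $\OO_L=R+\fP$. Evaluating it on $\alpha_{i+1}$ and $\lambda\alpha_{i+1}$, we see from \eqref{eq:vals} that it does not preserve $\fP^c$ for $iq+3\leq c\leq(i+2)q-1$. These ranges cover $3\leq c\leq e-1$, which settles the case $a=1$.

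For $a=0$ it remains to exclude $c=2$. The endomorphism $T_G/p$ of $\OO_L$ does this, as it sends $\alpha_{r-1}\in\fP^2$ to a unit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rbig}}
The Frattini quotient of $P$ is a semisimple $\F_p[C]$-module of dimension at least $2$. It therefore has a quotient to which Proposition \ref{prop:lines} or Proposition \ref{prop:irreducible} applies. The corresponding subextension is weakly ramified, so $P/G_2$ is not cyclic by Herbrand's theorem.

Suppose that $H=G_2$ is non-trivial. After dividing by a normal subgroup of $G$ properly contained in $H$, we may assume that $H$ is a minimal normal subgroup. Then $H$ is elementary abelian and central in $P$, and by (R1) it has a single jump $t_2\geq p+1$. Put $L'=L^H$ and $e'=e_{L'}\geq2p^2$.

By Lemma \ref{lem:weakideals}(1), after multiplying $I$ by a power of $\pi_F$ we have $T_HI=\fP_{L'}^a$ with $a\in\{0,1\}$. By Lemma \ref{lem:lift}, an endomorphism of $T_HI$ lifts to $I$. For every subgroup $Z\subseteq H$ it therefore preserves
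\[
\Tr_{L^Z/L'}(I^Z)=I_{L'}(h+\delta(H)-\delta(Z)).
\]
So Lemma \ref{lem:weakideals}(2) shows that
\begin{equation}\label{eq:near}
\delta(Z)\text{ is at distance less than }2/e'\text{ from an integer}.
\end{equation}

We have $e'\delta(H)=(1-|H|^{-1})t_2>2$. Let $Z\subseteq H$ be minimal with $e'\delta(Z)\geq2$. If $|Z|>p$, comparison with a subgroup of index $p$ gives $e'\delta(Z)<2(p+1)\leq e'-2$, contrary to \eqref{eq:near}. Hence $|Z|=p$ and $\delta(Z)>1-2/e'$.

Since $p$ is odd and $P$ is not cyclic, there is a subgroup $Z'\neq Z$ of order $p$. We take it inside $H$ if $H\neq Z$. Put $A=Z\times Z'$ and $E=L^A$. All elements of $A\setminus Z$ have the same jump, so
\begin{equation}\label{eq:square}
1\geq\delta(L^{Z'}/E)=\delta(Z)+(p-1)\delta(Z').
\end{equation}
If $H\neq Z$ this gives $\delta(Z)\leq1/p$, a contradiction. So $H=Z$ and $\delta(Z')=(p-1)/(pe')$. Now \eqref{eq:square} gives $\delta(L^{Z'}/E)>1-1/e'$. As this number lies in $\frac1{e'}\Z$, it equals $1$. The same holds for every complement of $Z$ in $A$. Thus the subextensions of degree $p$ of $L/E$ have jump $1$ or $\frac{pe_E}{p-1}$.

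By (R2), the field $E$ contains $\zeta_p$ and has a uniformiser $\pi_E$ that is a $p$-th power in $L$. The extension $E/F$ is a non-trivial subextension of $L'/F$, so it is Galois with jump $1$. For $1\neq\sigma\in\Gal(E/F)$, the unit $u=\sigma\pi_E/\pi_E$ is a $p$-th power in $L$ and satisfies $v_E(u-1)=1$. By (R2) again, $L/E$ has a subextension of degree $p$ with jump $\frac{pe_E}{p-1}-1>1$. This is a contradiction, so $G_2=1$. \qed

\section{The case when the inertia group is a $p$-group}\label{sec:rone}
In this section we prove Theorem \ref{thm:noncyclic} for $r=1$. We assume that $G=P$ is not cyclic and that $\OO_L$ is projective. There is only one weight, and its critical position is $y=\{-\delta(P)\}$.

Let $\Phi$ be the Frattini subgroup of $P$ and let $L_1=L^\Phi$. \textit{In this section $q=p^d\geq p^2$ denotes the degree of $L_1/K$.} By (R2), every subextension of degree $p$ of $L_1/K$ has jump $1$, so $L_1/K$ is weakly ramified. Parts (3) and (2) of Lemma \ref{lem:idem}, applied to $T_\Phi\OO_L$, give
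\begin{equation}\label{eq:ysmall}
y<1/p.
\end{equation}
We suppose that $\Phi\neq1$. We will show that $y<1/q$, then compute $y$ and find that $y>1/q$.

\subsection{Extensions of $L_1$ of degree $p$}
Let $M\subseteq L$ be any extension of $L_1$ of degree $p$ that is Galois over $K$. Put $\Gamma=\Gal(M/K)$, $Z=\Gal(M/L_1)$ and $\overline\Gamma=\Gamma/Z$, and let $X\in\Z_p[Z]$ be as in \eqref{eq:X}. The elements outside $Z$ have jump $1$. Since $\Gamma$ is not elementary abelian, $Z$ has a jump $b>1$, and $b\equiv1\pmod p$. Note that $v_M(p)=pq$.

Let $\pi$ be a uniformiser of $M$ and let $\pi_1=N_{M/L_1}\pi$. The congruence $\tau\pi/\pi\equiv1+c(\tau)\pi\pmod{\pi^2}$ defines an injective homomorphism $c\colon\overline\Gamma\to k$. By Moore's determinant, any $d$ consecutive powers $c^{p^i}$ form a basis of $\Hom(\overline\Gamma,k)$. Since $\pi_1/\pi^p\equiv1\pmod{\pi^b}$ and $b>p$, we have
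\begin{equation}\label{eq:frob}
(\tau\pi_1/\pi_1)^{p^{i-1}}\equiv1+c(\tau)^{p^i}\pi^{p^i}\pmod{\pi^{p^i+1}}\qquad(1\leq i\leq d).
\end{equation}
The next lemma provides an operator that behaves very differently on $L_1$ and on $M$. On $L_1$ it plays the role of the last operator of a Galois scaffold \cite{BCE}.

\begin{lemma}\label{lem:Theta}
There is $\Theta\in R[\Gamma]$ of augmentation zero such that
\[
v_M(\Theta a)\geq v_M(a)+q\quad(a\in L_1),\qquad v_M(\Theta x)=v_M(x)+1\quad(x\in M,\ p\nmid v_M(x)).
\]
\end{lemma}
\begin{proof}
Write $\overline\Gamma=H\times\langle\sigma\rangle$ with $\sigma\neq1$, and let $\pi_E$ be a uniformiser of $E=L_1^H$. By Lemma \ref{lem:weakfree} we can write $(\sigma-1)\pi_1=\eta\pi_1+\pi_E\nu\pi_1$ with $\eta\in R[H]$ and $\nu\in\OO_E[H]$. The augmentation of $\eta$ is divisible by $p$, so after changing $\nu$ we may take it to be zero. Put $\Theta=\sigma-1-\eta$. For $a\in E$ and $\mu\in R[H]$ we have
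\[
\Theta(a\mu\pi_1)=(\sigma a-a)\,\sigma\mu\pi_1+a\pi_E\,\nu\mu\pi_1 .
\]
Both terms have valuation at least $v(a\mu\pi_1)+1/p$. The elements $a\mu\pi_1$ take every valuation of $L_1$, so the first property follows.

Lift $\Theta$ to an element $\sum a_\tau\tau\in R[\Gamma]$ of augmentation zero. If $v_M(x)=j$, then $\Theta x/x\equiv j\bigl(\sum a_\tau c(\tau)\bigr)\pi\pmod{\pi^2}$. So we must show that the linear form $f\mapsto\sum a_\tau f(\tau)$ on $\Hom(\overline\Gamma,k)$ does not vanish at $c$. By the first property and \eqref{eq:frob}, it vanishes at $c^p,\ldots,c^{p^{d-1}}$. It does not vanish at a homomorphism with kernel $H$. Hence it does not vanish at $c$.
\end{proof}

Choose a $Z$-critical $\gamma\in M$ with $T_Z\gamma=p$, and put $z=X^{p-2}\gamma/p$. By \eqref{eq:X}, Lemma \ref{lem:degp}(1) and (R2),
\begin{equation}\label{eq:z}
\kappa:=v_M(\gamma)=pq-(p-1)b>0,\qquad v_M(z)=-b,\qquad Xz=1-\gamma.
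\end{equation}

\begin{lemma}\label{lem:dichotomy}
Either $b=q+1$ and $Z\subseteq\Gamma^p$, or $b\leq q/p+1$ and $\Gamma$ is not abelian.
\end{lemma}
\begin{proof}
As $\kappa\equiv1\pmod p$, the element $X\Theta z=-\Theta\gamma$ has $v_M$-valuation $\kappa+1$. By Lemma \ref{lem:degp}(2),
\[
\Theta z=a+w,\qquad a\in L_1,\qquad v_M(a)=1-b,\qquad v_M(w)=p(q-b)+1.
\]

Suppose that $b>q$. Then $v_M(\Theta^{p-1}w)=p(q+1-b)\leq0$, while $v_M(\Theta^{p-1}a)\geq1-b+(p-1)q>0$. Hence $v_M(\Theta^pz)=p(q+1-b)$. On the other hand $\Theta^p$ vanishes in $k[\overline\Gamma]$, so $\Theta^p=X\mu+p\nu$ with $\mu,\nu\in R[\Gamma]$. By \eqref{eq:z}, the element $\Theta^pz$ is congruent modulo $\fP_M$ to the augmentation of $\mu$. It follows that $b=q+1$ and that $\mu$ is a unit. So $X$ lies in the cube of the augmentation ideal of $k[\Gamma]$. Jennings' description of dimension subgroups \cite{Jennings} gives $Z\subseteq\Gamma^p[[\Gamma,\Gamma],\Gamma]=\Gamma^p$.

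Suppose that $b<q$. The upper jump $1+(b-1)/q$ is not an integer, so $\Gamma$ is not abelian by the Hasse--Arf theorem. For $\tau\in\Gamma$, Lemma \ref{lem:degp}(2) shows as above that $(\tau-1)z$ is congruent modulo $\fP_M$ to an element of $L_1$ with $v_M\geq1-b$. Hence $\Theta(\tau-1)z\in\fP_M$. Also $\tau\Theta-\Theta\tau$ lies in $XR[\Gamma]$, so it maps $z$ into $\OO_M$. As $w\in\fP_M$, we conclude that $(\tau-1)a\in\OO_{L_1}$.

Thus $\tau\mapsto(\tau-1)a$ defines a homomorphism $\overline\Gamma\to k$. By \eqref{eq:frob}, the same homomorphism arises from an $R$-linear combination $a'$ of the elements $\pi_1^{-p^{i-1}}$ with $1\leq i\leq d$. Since $H^1(\overline\Gamma,\fP_{L_1})=0$ by Lemma \ref{lem:weakfree}, we get $a\in a'+K+\fP_{L_1}$. As $-q<v_M(a)<0$, this forces $b-1$ to be a power of $p$. Hence $b-1\leq q/p$.
\end{proof}

\subsection{Consequences of projectivity}
\begin{lemma}\label{lem:ytiny}
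We have $y<1/q$.
\end{lemma}
\begin{proof}
Suppose that $y\geq1/q$. Since $\delta(L_1/K)=1-1/q$, the map $p^{-1}\Tr_{L_1/K}$ preserves $T_\Phi\OO_L$. By Lemma \ref{lem:lift} it extends to a $K[P]$-endomorphism $\phi$ of $L$ that preserves $\OO_L$. Then $\phi$ preserves $\OO_M$ and $\Tr_{L/M}\OO_L$, and $\phi(L_1)\subseteq K$. Choose a uniformiser $\varpi$ of $L_1$ with $\phi(\varpi)=1$, and put $w=\phi(\varpi z)$. We estimate $\Theta w$ in two ways, using that $b\leq q+1$ and hence $\kappa+p\geq q+1$.

First, $X\Theta(\varpi z)=\Theta\varpi-\Theta(\varpi\gamma)$ has $v_M$-valuation greater than $q+1\geq b$. By Lemma \ref{lem:degp}(2) we get $\Theta(\varpi z)\in L_1+\OO_M$. Applying $\phi$ gives
\begin{equation}\label{eq:Thetaw}
\Theta w\in K+\OO_M.
\end{equation}

Second, $\varpi\gamma$ is critical for $M/K$, because its trace to $L_1$ is $p\varpi$. So $I_M(v(\varpi\gamma)-y)$ is a scalar multiple of $\Tr_{L/M}\OO_L$, and $\phi$ preserves it. By \eqref{eq:ysmall},
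\[
v_M(\phi(\varpi\gamma))>\kappa+p-q\geq1.
\]
It follows that $Xw=1-\phi(\varpi\gamma)$ is a unit, and that $w=X^{p-2}\phi(\varpi\gamma)/p$ satisfies $v_M(w)>p-q-b$. By Lemma \ref{lem:degp}(2) we can write $w=a+w'$ with $a\in L_1$ and $v_M(w')=-b$, and then $v_M(a)>p-q-b$. Lemma \ref{lem:Theta} now gives $v_M(\Theta w)=1-b$. As $-pq<1-b<0$, this contradicts \eqref{eq:Thetaw}.
\end{proof}

\begin{lemma}\label{lem:b}
For every choice of $M$ we have $b=q+1$ and $Z\subseteq\Gamma^p$.
\end{lemma}
\begin{proof}
Otherwise $\Gamma$ is not abelian and $b\leq q/p+1$. Write $\fP_1=\fP_{L_1}$. By Lemma \ref{lem:ytiny}, some scalar multiple $I=\fP_M^h$ of the projective ideal $\Tr_{L/M}\OO_L$ satisfies $\ee_ZI=\fP_1$. The length $\ell$ of $I^Z/T_ZI$ is the number of multiples of $p$ in $[h,h+(p-1)b)$. Hence
\begin{equation}\label{eq:ell}
I^Z=\fP_1^{q+1-\ell},\qquad \ell\leq(p-1)q/p^2+1\leq q/p.
\end{equation}
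Put $B=(1-\ee_Z)I$ and $\Lambda=(1-\ee_Z)R[\Gamma]$. The ring $\Lambda$ is local, $X$ is invertible in $K\Lambda$, and $\Lambda/X\Lambda=k[\overline\Gamma]$.

We claim that $(1-\ee_Z)\fA(I)=\Lambda$. If not, the quotient of the left side by $\Lambda$ has a non-zero $\Gamma$-invariant element, so it contains the socle of $X^{-1}\Lambda/\Lambda$. Thus there is $\lambda\in\fA(I)$ whose image in $K\Lambda$ is $X^{-1}\mu$, where $\mu$ is the sum of a set of representatives of $\overline\Gamma$. Take a non-central $\tau\in\Gamma$ and write $\tau\mu\tau^{-1}-\mu=X\nu$ with $\nu\in R[\Gamma]$. The image of $\nu$ in $k[\overline\Gamma]$ is $\sum_\sigma\psi(\sigma)\sigma$, where $\psi\colon\overline\Gamma\to Z\cong\F_p$ is the non-zero homomorphism given by commutators with $\tau$. Since $\ee_ZK[\Gamma]$ is commutative, $\tau\lambda\tau^{-1}-\lambda=(1-\ee_Z)\nu$. Therefore $\ee_Z\nu\in\fA(I)$, that is, $\nu\fP_1\subseteq I^Z$.

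However, if $\psi(\sigma)=1$, the image of $\nu$ in $k[\overline\Gamma]$ equals $-\sigma(\sigma-1)^{p-2}T_{\ker\psi}$. The element $T_{\ker\psi}\pi_1$ is a uniformiser of the fixed field of $\ker\psi$. So $v_{L_1}(\nu\pi_1)=q-q/p$, contrary to \eqref{eq:ell}. This proves the claim.

By Lemma \ref{lem:lift}, the lattice $B$ is projective over $\Lambda$, hence free of rank one. So $B/XB\cong k[\overline\Gamma]\cong\fP_1/p\fP_1$. Let $A=I\cap\ker T_Z$. Then $XB=XI\subseteq A$, and
\[
B/A\cong I/(A\oplus I^Z)\cong\fP_1/I^Z.
\]
Both $A/XB$ and $I^Z/p\fP_1$ are thus isomorphic to the annihilator of this module in $k[\overline\Gamma]$. By \eqref{eq:ell} and Lemma \ref{lem:Theta}, the operator $\Theta$ kills $I^Z/p\fP_1$. Hence $\Theta A\subseteq XI\subseteq\fP_M^{h+b}$.

Choose $j\in\{h,h+1,h+2\}$ with $j\not\equiv0,1\pmod p$. This valuation is not $Z$-critical, so some $x\in A$ has $v_M(x)=j$. Then $v_M(\Theta x)=j+1\leq h+3<h+b$, a contradiction.
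\end{proof}

\subsection{Proof of Theorem \ref{thm:noncyclic}}
By Subsection \ref{sub:reduction} and Theorem \ref{thm:rbig}, it remains to show that the assumption $\Phi\neq1$ of this section is untenable.

If $P^p\neq\Phi$, we could choose $M$ so that $\Gamma$ has exponent $p$, contrary to Lemma \ref{lem:b}. So $\Phi=P^p$, which means that $P$ is a powerful $p$-group. Put $P_1=P$ and $P_{i+1}=P_i^p$. By the theory of Lubotzky and Mann \cite[Proposition 1.16 and \S2.1]{DDMS}, we have $[P_i,P_j]\subseteq P_{i+j}$, and the $p$-th power map induces surjective homomorphisms $P_i/P_{i+1}\to P_{i+1}/P_{i+2}$.

Let $s\geq2$ be maximal with $P_s\neq1$. Put $L_i=L^{P_{i+1}}$, $e_i=[L_i:K]$ and $q_i=e_i/e_{i-1}$. Then $q=q_1\geq q_2\geq\cdots\geq q_s$. We claim that $L_i/L_{i-1}$ has the single jump
\[
t_i=e_0+e_1+\cdots+e_{i-1}.
\]
This is known for $i=1$. It holds for $i=2$ by Lemma \ref{lem:b}, because $P_2/P_3$ is central in $P/P_3$. Assume it for some $i$ with $2\leq i<s$. The extension $L_{i+1}/L_{i-1}$ is abelian, and its characters that do not factor through $L_i$ have order $p^2$. As $t_i\geq e_{i-1}$, fact (R4) shows that they all have last upper jump $t_i+e_{i-1}$. So $L_{i+1}/L_i$ has the single jump $t_i+q_ie_{i-1}=t_{i+1}$, and the claim follows.

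We can now compute
\[
\delta(P)=\sum_{i=1}^s\Bigl(\frac{t_i}{e_{i-1}}-\frac{t_i}{e_i}\Bigr)=s-\frac{t_s}{e_s}.
\]
Since $e_{s-1}<t_s<e_s$, we get $y=t_s/e_s>1/q_s\geq1/q$. This contradicts Lemma \ref{lem:ytiny}. Hence $L=L_1$ is weakly ramified over $K$. \qed

\section{Extensions with cyclic wild inertia}\label{sec:cyclic}
We no longer assume that $L/K$ is totally ramified, and we suppose that $P=G_1$ is cyclic of order $p^n>1$. We apply the notation of Section \ref{sec:general} to $L/K'$, where $K'=L^{G_0}$. In particular $G_0=P\rtimes C$, and $R$ now stands for $\OO_{K'}$. Let $N$ be $\OO_L$ viewed as an $R[G_0]$-lattice, and let $\fA^*=\bigcap_{g\in G}g\fA(N)g^{-1}$. By \eqref{eq:basechange}, Lemma \ref{lem:ind}(2) translates our problem into one about $N$ and $\fA^*$. Conjugation by a Frobenius element multiplies weights by $Q^{\pm1}$.

By (R2) and (R3), the number $m=(p-1)t/r$ is an integer with $1\leq m\leq p$, and $G_0$ is cyclic exactly when $m=p-1$. Let $L_i$ be the subextension of $L/F$ of degree $p^i$. By (R4) the jump of $L_i/L_{i-1}$ is $t+r(p+\cdots+p^{i-1})$, so
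\begin{equation}\label{eq:layers}
\delta(L_i/L_{i-1})=1-\frac{p-m}{p^i}.
\end{equation}

\subsection{The case $m\leq p-2$}
The sufficiency in the following proposition extends the results of \cite{Berge72,Jaulent}.

\begin{proposition}\label{prop:small}
Suppose that $m\leq p-2$. Then $\OO_L$ is projective over $\fA_{L/K}$ if and only if $n=1$ and $r\mid p-1$, and in that case it is free.
\end{proposition}
\begin{proof}
We have $t<r$ and $r\mid(p-1)t$. We first suppose that $n=1$ and consider any ideal $I=\fP_L^h$. Put $B=(1-\ee_P)I$ and $A=I\cap\ker T_P$, so that $XB=XI\subseteq A\subseteq B$.

By Lemma \ref{lem:degp}(3), the weights of $A/XB$ are the classes modulo $r$ of the $i\in[h,h+t)$ with $i\not\equiv t\pmod p$. They are distinct, and we call their set $W_1$. The weights of $I^P/T_PI$ are the classes of the multiples of $p$ in $[h,h+(p-1)t)$, and we call their set $W_0$. Each weight occurs once in $\ee_PI/T_PI$. So the weights of $B/A\cong\ee_PI/I^P$ form the complement of $W_0$.

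The shift $i\mapsto i+(p-1)t$ preserves classes modulo $r$. It matches the $i\in[h,h+t)$ with $i\equiv t\pmod p$ with the multiples of $p$ in $[h+(p-1)t,h+pt)$. It follows that $|W_0|=|W_1|$. Moreover, if $a\in[0,p-1]$ is congruent to $-h$ modulo $p$, then $W_0=W_1$ if and only if
\begin{equation}\label{eq:multisets}
\{\,i:0\leq i<t\,\}=\{\,a+pi:0\leq i<t\,\}\quad\text{in }\Z/r\Z.
\end{equation}

Suppose that $I$ is projective as an $R[G_0]$-lattice. Any homogeneous lift of a homogeneous basis of $B/XB$ is a basis of $B$ over $R[\zeta_p]$. If $A/XB$ and $B/A$ had a common weight, we could find such a basis containing two elements of that weight, one in $A$ and one outside it. Exchanging them would give a $G_0$-endomorphism of $B$ that does not preserve $A$, contrary to Lemma \ref{lem:lift}. So $W_1\subseteq W_0$, and \eqref{eq:multisets} holds. Let $\xi\in\mathbb{C}$ be a primitive $r$-th root of unity. Summing its powers over both sides of \eqref{eq:multisets}, and using $\xi^{pt}=\xi^t\neq1$, we obtain
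\begin{equation}\label{eq:xi}
\xi^p-1=\xi^a(\xi-1).
\end{equation}
For $I=N$ we have $a=0$, and so $r\mid p-1$.

Conversely, let $n=1$, $r\mid p-1$ and $I=N$. Then \eqref{eq:multisets} holds, so each weight occurs once in $B/XB$. Choose $\alpha_\theta\in N_\theta$ whose images generate both $(B/XB)_\theta$ and $\ee_PN_\theta$. The order
\[
\Lambda=R[G_0]+\sum_{\theta\in W_0}R\,\ee_P\ee_\theta
\]
preserves $N$. The submodule $\Lambda\sum_\theta\alpha_\theta$ surjects onto $B\cong N/N^P$. It also contains $N^P$, because $N_\theta^P$ is generated by $\ee_P\alpha_\theta$ for $\theta\in W_0$ and by $T_P\alpha_\theta$ otherwise. So $N\cong\Lambda$. As $Q\equiv1\pmod r$, the group $G$ normalises $\Lambda$. Hence $\fA^*=\Lambda$, and $\OO_L$ is free over $\fA_{L/K}$.

Finally, suppose that $n\geq2$ and that $N$ is projective. By \eqref{eq:layers}, the projective ideal $\Tr_{L/L_1}N$ is a scalar multiple of $\fP_{L_1}^{-\lfloor w\rfloor}$, where
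\[
w=r(p-m)(p^{-1}+\cdots+p^{1-n}),\qquad r-t<w<r.
\]
So \eqref{eq:xi} holds with $a\equiv\lfloor w\rfloor\pmod p$. Taking absolute values gives $p\equiv\pm1\pmod r$. If $p\equiv1$, then \eqref{eq:xi} gives $r\mid a$, which is impossible because $1\leq\lfloor w\rfloor<r<p$. Otherwise $r>2$ and $r\mid p+1$. Then $t=r/2$, and \eqref{eq:xi} gives $a\equiv r/2-1\pmod r$. But $r/2\leq\lfloor w\rfloor\leq r-1\leq p$, so either $a=0$ or $r/2\leq a<r$. This is again impossible.
\end{proof}

\subsection{The case $m=p-1$}
This is the case of cyclic inertia, which was settled by Bergé \cite{Berge78}. We include a short proof for completeness.

\begin{proposition}\label{prop:central}
Suppose that $m=p-1$. Then $\OO_L$ is projective over $\fA_{L/K}$ if and only if either $r\leq p-1$, or $Q\equiv1\pmod r$ and $r(p^{n-1}-1)<p^n(p-1)$. In that case it is free.
\end{proposition}
\begin{proof}
The order $\fA^*$ is a product of commutative local rings. So $N$ is projective over it if and only if $N\cong\fA^*$, that is, if and only if $N$ is free and $G$ normalises $\fA(N)$.

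Fix $\theta$, and let $y_1,y_2,\ldots$ be the digits of $y=y_\theta$ in base $p$. Put $I_i=\ee_{\Gal(L/L_i)}N_\theta$. By \eqref{eq:layers} we have $I_i=I_{L_i}(h_i)_\theta$, with $h_n=0$ and $h_{i-1}=h_i-p^{-i}$. The positions in $I_i$, measured from $h_i$, are the non-negative elements of $y+p^{-i}\Z$. Let $I_i^+=I_{L_i}(h_i+p^{-i})_\theta$. This sublattice of $I_i$ has colength one, and passing to it replaces $y$ by $\{y-p^{-i}\}$. Comparing positions, we find that
\begin{equation}\label{eq:digits}
I_i\cap L_{i-1}=I_{i-1}\ \text{ if }y_i\neq0,\qquad I_i\cap L_{i-1}=I_{i-1}^+\ \text{ if }y_i=0.
\end{equation}

If $(y_{i-1},y_i)=(1,0)$ for some $2\leq i\leq n$, then by \eqref{eq:digits} the projection onto $L_{i-2}$ preserves $I_{i-1}$, but not $I_{i-1}^+=I_i\cap L_{i-1}$. By Lemma \ref{lem:lift}, $N$ is then not projective. If no such pair of digits occurs, we claim that $N_\theta$ is isomorphic to the order
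\[
\fM(y)=\Bigl\{(a_0,\ldots,a_n)\in\prod_{i=0}^nR[\zeta_{p^i}]:\ a_i\text{ and }a_{i-1}\text{ have the same residue whenever }y_i=0\Bigr\}.
\]

We prove the analogous statement for $I_i$ by induction on $i$. Put $B_0=I_0$ and $B_i=I_i/(I_i\cap L_{i-1})$. Then $B_i$ is free of rank one over $R[\zeta_{p^i}]$; let $\overline B_i$ be its simple quotient. If $y_i\neq0$, then $I_i\cong I_{i-1}\oplus B_i$. If $y_i=0$, then $I_i$ is the fibre product of $I_{i-1}$ and $B_i$ over $I_{i-1}/I_{i-1}^+\cong\overline B_i$. In this case it suffices to see that $I_{i-1}^+$ is the kernel of $I_{i-1}\to\overline B_{i-1}$. This is clear for $i=1$. If $y_{i-1}\geq2$, it holds because $I_{i-1}^+$ contains $I_{i-2}$. If $y_{i-1}=0$, it holds because $I_{i-1}^+$ projects onto $I_{i-2}^+$. The claim follows.

Now put $u_l=p^{-1}+\cdots+p^{-l}$, so that $\delta(P)=n-u_n$. Writing $\theta=-p^nj$ with $j\in\Z/r\Z$, we have $y=\{u_n-j/r\}$. Let $l=n-i+1$ and $x=\{p^{i-1}j/r\}$. Then $\{p^{i-1}y\}=\{u_l-x\}$, so for $l\geq2$
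\[
(y_i,y_{i+1})=(1,0)\iff u_l-p^{-1}-p^{-2}<x\leq u_l-p^{-1}.
\]
These intervals cover exactly $(0,u_n-p^{-1}]$. Hence $N$ is free if and only if $r(u_n-p^{-1})<1$, that is, $r(p^{n-1}-1)<p^n(p-1)$.

When this holds, we have $y_i=0$ if and only if $0<x\leq u_l$. Each $\fM(y)$ is stable under the automorphisms of $P$. So $G$ normalises $\fA(N)$ if and only if the subsets $\{1,\ldots,\lfloor ru_l\rfloor\}$ of $\Z/r\Z$, for $1\leq l\leq n$, are stable under multiplication by $Q$. If $r\leq p-1$, these sets are empty and the inequality above holds. If $r>p$, they have the form $\{1,\ldots,a\}$ with $1\leq a<r/2$. Such a set is stable only if $Q\equiv1\pmod r$: if $Q\equiv c$ with $2\leq c\leq a$, then the least multiple of $c$ exceeding $a$ is less than $r$, and it lies in the image of the set.
\end{proof}

\subsection{The case $m=p$}
Here $r=(p-1)s$ and $t=ps$ for an integer $s$ prime to $p$. For $O\subseteq\Z/r\Z$, let $\mu(O)$ be the number of integers $j$ prime to $p$, with $0<j<ps$, whose class lies in $O$. By an \textit{orbit} we mean an orbit of multiplication by $Q$ on $\Z/r\Z$. Since $Qs\equiv s\pmod r$, the translate $O+s$ of an orbit $O$ is again an orbit.

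\begin{proposition}\label{prop:maximal}
Suppose that $m=p$. Then $\OO_L$ is projective over $\fA_{L/K}$. It is free if and only if every orbit $O$ with $\mu(O)\neq0$ satisfies
\[
\mu(O)=\begin{cases}|O|&\text{if }\mu(O+s)\neq0,\\ 2|O|&\text{if }\mu(O+s)=0.\end{cases}
\]
This condition always holds if $K=\Q_p$ or $r=p-1$.
\end{proposition}
\begin{proof}
By \eqref{eq:layers}, every $\ee_H$ with $H\subseteq P$ preserves $N$. These idempotents and $R[P]$ generate the maximal order $\prod_iR[\zeta_{p^i}]$ of $K'[P]$. Let $\Lambda$ be the order generated by this maximal order and $C$. It is normalised by $G$, so $\Lambda\subseteq\fA^*$. Lifting homogeneous bases shows that every $\Lambda$-lattice is a direct sum of the projective lattices $\Lambda_i(\theta)=R[\zeta_{p^i}]\ee_\theta$. So $N$ is projective over $\Lambda$, hence over $\fA^*$.

We compare $N$ and $\fA^*$ one factor $R[\zeta_{p^i}]$ at a time. For $i=0$ both give $R[C]$. Let $i\geq1$, let $\fp$ be the maximal ideal of $R[\zeta_{p^i}]$, and measure weights by a uniformiser of $L_i$. The $i$-th component of $N$ is $B=\OO_{L_i}\cap\ker\Tr_{L_i/L_{i-1}}$. Its $v_{L_i}$-valuations are the positive integers prime to $p$, and by (R1) a generator of $\fp$ raises them by $t=ps$. Reading off the weights of $B/\fp B$, we see that $\Lambda_i(\theta)$ occurs in $B$ with multiplicity $\mu(\{\theta\})$. By (R3) we also have $\fp\Lambda_i(\theta)\cong\Lambda_i(\theta+s)$.

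With $D=\{0,\ldots,s-1\}\subseteq\Z/r\Z$, the definition of $\mu$ gives
\begin{equation}\label{eq:mu}
\mu(O)=|O|+|O\cap D|-|O\cap pD|.
\end{equation}
Let $\Omega$ be the union of the orbits with $\mu(O)=0$. Then $\Omega\subseteq pD$. The elements of $pD$ are distinct modulo $s$, so $\Omega$ and $\Omega+s$ are disjoint.

The $i$-th component of $\fA^*$ consists of the elements that preserve all $\Lambda_i(\theta')$ with $\theta'\notin\Omega$. For $a\geq1$, the set $\fp^{-a}\ee_\theta$ preserves $\Lambda_i(\theta')$ if and only if $\theta'\notin\{\theta,\theta-s,\ldots,\theta-(a-1)s\}$. So the $i$-th component of $\fA^*\ee_\theta$ is $\Lambda_i(\theta)$ if $\theta\notin\Omega$, and $\fp^{-1}\Lambda_i(\theta)\cong\Lambda_i(\theta-s)$ if $\theta\in\Omega$.

The lattice $\Ind_{G_0}^G\Lambda_i(\theta)$ depends only on the orbit of $\theta$, and its restriction to $G_0$ involves only that orbit. By the Krull--Schmidt theorem, $\Ind_{G_0}^GN\cong\Ind_{G_0}^G\fA^*$ if and only if the multiplicities in $N$ and in $\fA^*$ have the same sum over each orbit. This is the condition in the statement. If $Q=p$ or $s=1$, then \eqref{eq:mu} gives $\mu(O)=|O|$ for every orbit, so the condition holds.
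\end{proof}

\begin{remark}
Projectivity does not imply freeness over every unramified base. Let $K$ be the unramified quadratic extension of $\Q_5$ and let $L=K((-5)^{1/40})$. Then $r=8$, $s=2$, and all orbits are points. As $\mu(\{1\})=2$ and $\mu(\{3\})=1$, the ring $\OO_L$ is projective but not free over $\fA_{L/K}$. It is nevertheless free over $\fA_{L/\Q_5}$.
\end{remark}

\subsection{Proof of Theorems \ref{thm:Qp} and \ref{thm:unramified}}
Weakly ramified extensions are covered by Theorem \ref{thm:Johnston}. Conditions (2), (3) and (4) all imply that $G_1$ is cyclic. So by Theorem \ref{thm:noncyclic} we may assume that $G_1$ is cyclic and non-trivial. In this situation (1) implies (2), by (R3).

The inequality in (3) reads $r-t+\frac r{p-1}\leq1$. It holds if $m=p$ and fails if $m\leq p-2$, and for $m=p-1$ it is equivalent to $r\leq p-1$. Theorem \ref{thm:unramified} now follows from Propositions \ref{prop:small}, \ref{prop:central} and \ref{prop:maximal}.

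If $K=\Q_p$, condition (4) gives $r\mid p-1$ and so implies (3). Moreover, Proposition \ref{prop:maximal} gives freeness whenever $m=p$. This proves Theorem \ref{thm:Qp}. \qed

\begin{proof}[Proof of Corollary \ref{cor:global}]
The lattice $\Z_p\otimes_\Z\OO_E$ is induced from the ring of integers of any completion of $E$ above $p$. Apply Lemma \ref{lem:ind}(1) and Theorem \ref{thm:Qp}.
\end{proof}

\end{document}
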